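# Agreement subtrees of stable trees via a joint binary embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the size of the maximum agreement subtree of two independent $\alpha$-stable trees with $n$ labelled leaves, for $1<\alpha<3/2$. It has order $n^{1/(2\alpha-1)}$, and after rescaling it converges almost surely to an explicit functional of the branch point weights. The $\sqrt n$ upper bound for binary trees fails by a power of $n$ exactly when $\alpha<3/2$. For the maximum compatible tree, in which branch points may be resolved, we obtain the order $n^{1/\alpha}$ and an almost sure limit for every $\alpha\in(1,2)$. The proofs embed both trees in one binary tree with two families of marked components, a bookkeeping device similar to the two-colour representation of the stable tree due to Rembart and Winkel.

## 1. Introduction

The stable trees of Duquesne and Le Gall [6] are continuum random trees indexed by $\alpha\in(1,2]$. For $\alpha=2$ one obtains the Brownian tree, which is binary. For $\alpha<2$, every branch point has infinite degree. Throughout this paper,
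$$1<\alpha<2,\qquad a=\frac1\alpha,\qquad \gamma=\frac1{2\alpha-1}.$$

Let $\mathcal T$ be a stable tree with root $\rho$ and mass measure $\mu$. We write $y\le z$ if $y$ is an ancestor of $z$, and $y\wedge z$ for the most recent common ancestor. Let $(\Sigma_i,i\ge1)$ be independent leaves sampled from $\mu$. For a finite set $S\subset\mathbb N$, the leaves $\Sigma_i$, $i\in S$, span a rooted tree. We denote by $T_S$ its leaf-labelled shape, with all vertices that have one child suppressed.

With $[n]=\{1,\dots,n\}$, the sequence $(T_{[n]},n\ge1)$ is Marchal's tree growth process [16]. The tree $T_{[n]}$ is also a uniformly labelled Galton–Watson tree conditioned to have $n$ leaves, with offspring generating function $s+(1-s)^\alpha/\alpha$.

Primes will refer to an independent copy of all these objects. We call $S$ an *agreement set* if $T_S=T'_S$, and put
$$M_n=\max\{|S|\colon S\subset[n]\text{ is an agreement set}\}.$$
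This is the size of the *maximum agreement subtree*, a measure of similarity introduced in phylogenetics by Finden and Gordon [7].

For random binary trees, rooted or unrooted, its growth rate is a long-standing problem. A first moment argument gives $O(\sqrt n)$ [4, 2], and this is sharp for two random labellings of the same shape [17]. For uniform binary trees, Aldous [1] and Khezeli [15] proved lower bounds with exponents about $0.366$ and $0.446$. Budzinski and Sénizergues [5] proved an upper bound $n^{1/2-\varepsilon}$. Pittel [19] extended the $O(\sqrt n)$ bound to a class of non-binary Galton–Watson trees.

Budzinski and Sénizergues raise the question for more general Galton–Watson trees, and suggest that heavy tails should give larger agreement subtrees. To our knowledge, the growth exponent has not been found for any heavy-tailed model. The usual first moment argument does not apply: $T_{[k]}$ is a star with probability $a^{k+o(k)}$, so the expected number of agreement sets is large even for $k$ proportional to $n$.

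We answer this question for stable trees with $\alpha\le3/2$. A *branch* at a branch point $v$ is a connected component of $\mathcal T\setminus\{v\}$ that does not contain $\rho$. Let $p_1(v)\ge p_2(v)\ge\cdots$ be the masses of the branches at $v$. The *weight* of $v$ is
$$\Delta_v=\lim_{i\to\infty}\Gamma(1-a)\,i\,p_i(v)^a. \tag{1.1}$$

**Theorem 1.1 (Maximum agreement subtree).** *Let $1<\alpha<3/2$. Then*
$$\lim_{n\to\infty}n^{-\gamma}M_n=(2-a)a^\gamma\Lambda\quad\text{a.s.},\qquad\text{where}\quad\Lambda=\sup_{(V,\varphi)}\sum_{v\in V}\big(\Delta_v\Delta'_{\varphi(v)}\big)^{\alpha\gamma}\in(0,\infty).$$
*The supremum is over all finite sets $V$ of branch points of $\mathcal T$ that are closed under $\wedge$, and all injections $\varphi$ from $V$ into the branch points of $\mathcal T'$ with $\varphi(v\wedge w)=\varphi(v)\wedge\varphi(w)$.*

**Theorem 1.2 (The threshold $3/2$).** *Let $3/2\le\alpha<2$. Then, almost surely, $\liminf n^{-\gamma}M_n>0$ and $M_n\le n^{1/2+o(1)}$. In particular, $M_n=n^{1/2+o(1)}$ for $\alpha=3/2$.*

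We do not determine the exponent of $M_n$ for $\alpha\in(3/2,2)$.

There is a second standard notion of agreement for non-binary trees, in which a vertex of high degree is regarded as unresolved. We call $S$ *compatible* if $T_S$ and $T'_S$ can both be obtained from one tree by contracting edges. Let $L_n$ be the largest size of a compatible subset of $[n]$. This is the size of the *maximum compatible tree* of Hamel and Steel [12]. For binary trees the two notions coincide. Here we can treat all $\alpha\in(1,2)$.

Given three points $z_1,z_2,z_3$ of a tree, call $\{i,j\}$ a *cherry* if $z_i\wedge z_j>z_i\wedge z_l$, where $l$ is the third index. There is at most one cherry. Three points of $\mathcal T\times\mathcal T'$ *conflict* if both coordinate triples have a cherry and the two cherries differ. A set $K\subset\mathcal T\times\mathcal T'$ is *consistent* if no three of its points conflict. We write $K_v=\{z'\colon(v,z')\in K\}$ and $K^{v'}=\{z\colon(z,v')\in K\}$.

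**Theorem 1.3 (Maximum compatible tree).** *Let $1<\alpha<2$. Then*
$$\lim_{n\to\infty}n^{-a}L_n=\Xi:=\sup_K\Big(\sum_v\Delta_v\,\mu'(K_v)^a+\sum_{v'}\Delta'_{v'}\,\mu(K^{v'})^a\Big)\in(0,\infty)\quad\text{a.s.}$$
*The supremum is over consistent Borel sets $K$, and the sums are over the branch points of $\mathcal T$ and $\mathcal T'$.*

Our counting borrows a bookkeeping device from Rembart and Winkel [20]. To interpret the branch point weights of Goldschmidt and Haas [9] as lengths, they replace each branch point $v$ by a binary Ford tree scaled by $\Delta_v^{\alpha-1}$. In a reduced tree, a vertex with $m+1$ children then becomes a marked binary component with $m$ branching vertices, over which its weight is spread. We mark binary components for two trees at once. The shape of a component is now dictated by the other tree, instead of being sampled from Ford's model.

**Algorithm 1.4 (Joint binary embedding).** Let $t,t'$ be compatible trees with the same $k$ leaves. A *clade* is the set of leaves descending from a vertex.

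0. Let $s$ be the tree whose clades are those of $t$ together with those of $t'$. Order the children of each vertex of $s$ from left to right.
1. Replace each vertex of $s$ that has $m+1$ children by a path of $m$ binary vertices, and attach the children in the given order. This gives a planar binary tree $b$ with $k-1$ internal vertices.
2. Colour an edge between internal vertices of $b$ *red* if the clade above it is not a clade of $t$, and *blue* if it is not a clade of $t'$. An edge may have both colours.

Contracting the red components gives $t$, and contracting the blue components gives $t'$. There are only exponentially many coloured shapes. We show that, conditionally given $\mathcal T$ and $\mathcal T'$, the probability of each is bounded by a product over the internal vertices of $b$. This product is large enough only if nearly all vertices lie in a few large components.

Two other ideas are borrowed. The bound on the probability of a labelled tree by its symmetries comes from [4, 2]. The reduction to a variational problem over finitely many large weights follows the pattern of Hambly and Martin [11] for heavy-tailed last-passage percolation.

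The paper is organised as follows. Section 2 collects facts about branch points and the stars they generate. Section 3 proves the estimates for the binary embedding. Sections 4 and 5 treat agreement sets and compatible sets. An appendix contains two postponed proofs.

## 2. Triples, branch point weights and stars

### 2.1. Clades and triples

Two trees on the same leaves are compatible if and only if any two of their clades are nested or disjoint. If clades $A$ of $T_S$ and $A'$ of $T'_S$ violate this, then labels from $A\cap A'$, $A\setminus A'$ and $A'\setminus A$ give a conflict. Conversely, a conflict produces two such clades. Hence
$$S\text{ is compatible}\iff\{(\Sigma_i,\Sigma'_i)\colon i\in S\}\text{ is consistent}. \tag{2.1}$$
Also, $T_S$ is determined by the cherries of its triples. Indeed, $l$ lies outside the smallest clade containing $i$ and $j$ exactly when $\{i,j\}$ is a cherry of the triple $i,j,l$.

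Any two branches of $\mathcal T$ are nested or disjoint. If $B$ is a branch at $v$, then $y\wedge z=v\wedge z$ for $y\in B$ and $z\notin B$. Applying this twice, for disjoint branches $B_1$ at $v_1$ and $B_2$ at $v_2$ we get
$$y_1\wedge y_2=v_1\wedge v_2,\qquad y_1\in B_1\cup\{v_1\},\ y_2\in B_2\cup\{v_2\}. \tag{2.2}$$

### 2.2. Weights in the stable tree

Besides $\Delta_v$, we use a rougher weight that ignores the heaviest branch:
$$\omega_v=\sup_{i\ge1}i^\alpha p_{i+1}(v).$$

**Lemma 2.1.** *Almost surely, the following hold.*

(i) *For every branch point $v$, the limit (1.1) exists in $(0,\infty)$.*

(ii) *For every $q>1$, we have $\sum_v\omega_v^q<\infty$.*

(iii) *For every $\delta>0$ and every finite set $F$ of branch points, there are finitely many disjoint branches, each of mass at most $\delta$ and containing no point of $F$, with total mass at least $1-\delta$.*

The proof is in Appendix A.1. From now on we fix $\mathcal T$ and $\mathcal T'$ with these properties. The symbols $\mathbb P$ and $\mathbb E$ refer to the sampled leaves only. Constants $C$ may depend on the two trees and may change from line to line.

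Let $e_m(v)$ be the $m$th elementary symmetric function of $p_2(v),p_3(v),\dots$. Then $m$ given labels fall in distinct branches at $v$, none of them the heaviest, with probability $m!\,e_m(v)$. For $r>0$,
$$e_m(v)\le r^{-m}\prod_{i\ge1}(1+r\omega_vi^{-\alpha})\le r^{-m}\exp\Big((r\omega_v)^a\int_0^\infty\log(1+y^{-\alpha})\,dy\Big).$$
Taking $r=m^\alpha/\omega_v$ gives, with $c$ depending only on $\alpha$,
$$e_m(v)\le(c\,\omega_v m^{-\alpha})^m. \tag{2.3}$$

### 2.3. Stars

For a Borel set $R'\subset\mathcal T'$, let $N_n(v,R')$ be the number of branches at $v$ that contain a leaf $\Sigma_i$ with $i\le n$ and $\Sigma'_i\in R'$. Define $N'_n(v',R)$ symmetrically.

Karlin's theorem [14, 8] concerns $n$ independent balls thrown into boxes whose ranked probabilities satisfy $\Gamma(1-a)ip_i^a\to\Delta$. It states that the number of occupied boxes is almost surely asymptotic to $\Delta n^a$. Applied to the probabilities $p_i(v)\mu'(R')$, it gives
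$$n^{-a}N_n(v,R')\to\Delta_v\,\mu'(R')^a\quad\text{a.s.} \tag{2.4}$$

Next, let $\nu_n(v,v')$ be the largest number of labels in $[n]$ that lie in distinct branches at $v$ and in distinct branches at $v'$. This is the matching number of the bipartite multigraph whose vertices are these branches and whose edges are the labels.

**Proposition 2.2 (Common stars).** *For all branch points $v,v'$,*
$$n^{-\gamma}\nu_n(v,v')\to(2-a)a^\gamma(\Delta_v\Delta'_{v'})^{\alpha\gamma}\quad\text{a.s.}$$

The proof is in Appendix A.2. We also need to know that large stars occur at only finitely many places.

**Lemma 2.3.** *Let $\varepsilon>0$.*

(i) *There is a finite set $F$ such that, almost surely for all large $n$, we have $N_n(v,\mathcal T')\le\varepsilon n^a+1$ for all $v\notin F$.*

(ii) *There is a finite set $G$ such that, almost surely for all large $n$, we have $\nu_n(v,v')\le\varepsilon n^\gamma+1$ for all $(v,v')\notin G$.*

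*Proof.* (i) Put $m=\lfloor\varepsilon n^a\rfloor$. If the bound fails at $v$, then some $m$ labels lie in distinct branches at $v$ other than the heaviest. By (2.3), for large $n$ this has probability at most
$$n^me_m(v)\le(2c\varepsilon^{-\alpha}\omega_v)^m.$$
Choose $\delta>0$ with $2c\varepsilon^{-\alpha}\delta\le1/2$, and let $F=\{v\colon\omega_v>\delta\}$. The sum of these probabilities over $v\notin F$ is at most $2^{-m}\delta^{-2}\sum_v\omega_v^2$. This is summable in $n$, so the Borel–Cantelli lemma applies.

(ii) Put $m=\lfloor\varepsilon n^\gamma\rfloor$. If the bound fails at $(v,v')$, there is a matching of size $m$ that avoids both heaviest branches. For large $n$ this has probability at most
$$n^m\,m!\,e_m(v)e'_m(v')\le(c^2nm^{1-2\alpha}\omega_v\omega'_{v'})^m\le(2c^2\varepsilon^{-1/\gamma}\omega_v\omega'_{v'})^m.$$
We conclude as in (i), using the finite set $G=\{(v,v')\colon\omega_v\omega'_{v'}>\delta\}$ for small $\delta$. ∎

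## 3. Estimates for the binary embedding

### 3.1. The probability of one tree

For an internal vertex $u$ of a tree with $k$ leaves, let $m_u+1$ be its number of children. Then $\sum_um_u=k-1$, and $m_u$ is the number of vertices in the binary component that replaces $u$. For $\kappa\in(0,2-\alpha)$ and $1\le m\le k$, put
$$\psi(m)=\min\{m,\ k^{2-\alpha}(m/k)^\kappa\}\ \ge1.$$

**Proposition 3.1.** *For each $\kappa\in(0,2-\alpha)$ there is $C$ such that, for every $k\ge2$ and every tree $t$ with leaves $[k]$,*
$$\mathbb P(T_{[k]}=t)\le C^k\prod_u\Big(\frac{\psi(m_u)}k\Big)^{m_u}.$$

*Proof.* Let $E$ be the event that $T_{[k]}$ has the same unlabelled shape as $t$. This shape has at most $\prod_u(m_u+1)!\le\prod_u(2m_u)^{m_u}$ automorphisms, and all its labellings are equally likely. Hence
$$\mathbb P(T_{[k]}=t)\le C^k\prod_u(m_u/k)^{m_u}\;\mathbb P(E). \tag{3.1}$$

Put $\theta=\kappa+\alpha-1\in(0,1)$. Choose $q>1$ and $m_0\ge3$ such that $(m-2)/q\ge\theta m$ for all $m\ge m_0$. Let $U$ be the set of internal vertices $u$ with $m_u\ge m_0$ and $\psi(m_u)<m_u$. For $u\notin U$ we have $m_u\le m_0\psi(m_u)$. By (3.1), it therefore suffices to show that
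$$\mathbb P(E)\le C^k\prod_{u\in U}\big(\psi(m_u)/m_u\big)^{m_u}. \tag{3.2}$$

On $E$, the internal vertices $u$ correspond to distinct branch points $v_u$. At each of them designate one child as *preferred*, taking the child in the heaviest branch if there is one. From each of the other $m_u$ children, follow preferred children until a leaf is reached.

A leaf determines the start of its maximal path of preferred children. So this procedure gives disjoint sets of labels, one set of size $m_u$ for each $u$. The labels of that set lie in distinct branches at $v_u$, none of them the heaviest. By independence of the samples, a union bound and (2.3),
$$\mathbb P(E)\le\sum_{(v_u)}\prod_{u\in U}\big(c\,k\,m_u^{-\alpha}\omega_{v_u}\big)^{m_u}, \tag{3.3}$$
where the sum is over families of distinct branch points indexed by $U$.

For any such family, the inequality $y\le e^y$ gives
$$\prod_{u\in U}\Big(\frac{k\,\omega_{v_u}^q}{m_u}\Big)^{m_u-2}\le\exp\Big(k\sum_v\omega_v^q\Big).$$
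Consequently,
$$\prod_{u\in U}\omega_{v_u}^{m_u}\le C^k\prod_{u\in U}(m_u/k)^{\theta m_u}\prod_{u\in U}\omega_{v_u}^2.$$
The sum of the last product over all families is at most $(\sum_v\omega_v^2)^{|U|}\le C^k$. Finally, $km_u^{-\alpha}(m_u/k)^\theta=\psi(m_u)/m_u$ for $u\in U$. Thus (3.3) implies (3.2). ∎

### 3.2. The first moment for a pair of trees

Consider the coloured tree $b$ of Algorithm 1.4. Its internal vertices are partitioned into red components, and also into blue components. A component may be a single vertex.

The edges created in step 1 have both colours, and the other edges have at most one. We call the components of the doubly coloured edges *cores*. They correspond to the internal vertices of $s$, and they are exactly the non-empty intersections of a red and a blue component.

For an internal vertex $x$ of $b$, let $m(x)$, $m'(x)$ and $m''(x)$ be the numbers of vertices in its red component, its blue component and its core. Define
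$$\Pi(b)=\prod_x\frac{\psi(m(x))\,\psi(m'(x))}{k^2\,m''(x)}.$$

**Proposition 3.2.** *Let $\mathcal A$ be a set of compatible pairs of trees with leaves $[k]$, invariant under relabelling. The expected number of $k$-element sets $S\subset[n]$ for which $(T_S,T'_S)$, relabelled by $[k]$, belongs to $\mathcal A$ is at most*
$$C^kn^k\max_b\Pi(b),$$
*where the maximum is over all embeddings of pairs in $\mathcal A$.*

*Proof.* By independence and Proposition 3.1, a pair $(t,t')$ has probability at most $C^k\prod_x\psi(m(x))\psi(m'(x))/k^2$.

The number of orderings available in step 0 of the algorithm is
$$\prod_{w\text{ core}}(|w|+1)!\ \ge\ e^{-k}\prod_xm''(x).$$
The coloured, planar, leaf-labelled tree $b$ determines both the pair and the ordering. There are at most $k!\,4^k4^k$ such trees, counting labellings, shapes and colourings. So the total probability of $\mathcal A$ is at most $C^kk!\max_b\Pi(b)$. Now multiply by $\binom nk$. ∎

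### 3.3. Concentration on large components

We treat the two problems together. For agreement sets we put $\zeta=\gamma$, and for compatible sets we put $\zeta=a$. Call an internal vertex $x$ of $b$ *small* if $\max\{m(x),m'(x)\}\le\varepsilon n^\zeta$.

**Proposition 3.3.** *Consider agreement sets with $\alpha<3/2$, or compatible sets with $\alpha<2$. For every $\eta>0$ there is $\varepsilon>0$ such that, almost surely for all large $n$, the embedding of each such set $S\subset[n]$ has at most $\eta n^\zeta$ small vertices.*

*Proof.* We first show that, for some $\sigma>0$,
$$\Pi(b)\le C^k\prod_xk^{-1/\zeta}\Big(\frac{\max\{m(x),m'(x)\}}k\Big)^\sigma. \tag{3.4}$$

For an agreement set, $m=m'=m''$, and for every $\alpha\in(1,2)$ we have
$$\frac{\psi(m)^2}{k^2m}\le k^{1-2\alpha}(m/k)^{2\kappa-1}. \tag{3.5}$$
If $\alpha<3/2$, we can choose $\kappa\in(1/2,2-\alpha)$. This gives (3.4) with $\sigma=2\kappa-1$.

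For a compatible set, take any $\kappa\in(0,2-\alpha)$. Consider a core $w=u\cap u'$, where $u$ is red and $u'$ is blue. The vertex of $w$ closest to the root is also the vertex closest to the root in $u$ or in $u'$. Otherwise its parent would belong to both, and hence to $w$. Choose one of $u,u'$ with this property as the *owner* of $w$, and let $o_w$ be its size.

Each component owns at most one core, so $\sum_wo_w\le2k$. Use the bound $\psi(m)\le m$ for the owner, and the second bound in the definition of $\psi$ for the other component. For $x\in w$ this gives
$$\frac{\psi(m(x))\psi(m'(x))}{k^2m''(x)}\le\frac{o_w}{|w|}\,k^{-\alpha}\Big(\frac{\max\{m(x),m'(x)\}}k\Big)^\kappa.$$
Since $\prod_w(o_w/|w|)^{|w|}\le\exp(\sum_wo_w)\le e^{2k}$, we obtain (3.4) with $\sigma=\kappa$.

Now let $\varepsilon<\eta$, and suppose that there are more than $\eta n^\zeta$ small vertices. Then $k\ge\eta n^\zeta$, so each small vertex contributes a factor at most $(\varepsilon/\eta)^\sigma$ to (3.4). By Proposition 3.2, the expected number of such sets is at most
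$$\sum_{k\le n}Cn\,(Cnk^{-1/\zeta})^{k-1}(\varepsilon/\eta)^{\sigma\eta n^\zeta}\le Cn^2e^{C'n^\zeta}(\varepsilon/\eta)^{\sigma\eta n^\zeta}.$$
Here we wrote $k=yn^\zeta$ and used that $y\log(Cy^{-1/\zeta})$ is bounded above. The constant $C'$ does not depend on $\varepsilon$. For small $\varepsilon$ the bound is summable in $n$, and the Borel–Cantelli lemma completes the proof. ∎

## 4. Agreement sets, and the proofs of Theorems 1.1 and 1.2

### 4.1. Construction of agreement sets

Write $c_\alpha=(2-a)a^\gamma$.

**Lemma 4.1.** *For every $\alpha\in(1,2)$, we have $\liminf n^{-\gamma}M_n\ge c_\alpha\Lambda$ a.s.*

*Proof.* Fix $(V,\varphi)$. For $v\in V$, take a largest matching at $(v,\varphi(v))$. Delete the labels whose branch at $v$ contains a point of $V$, or whose branch at $\varphi(v)$ contains a point of $\varphi(V)$. The remaining set $S_v$ has at least $\nu_n(v,\varphi(v))-2|V|$ elements.

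In each tree, the branches occupied by all the remaining labels are pairwise disjoint. In particular, the sets $S_v$ are disjoint. By (2.2), for distinct labels $i\in S_v$ and $j\in S_w$,
$$\Sigma_i\wedge\Sigma_j=v\wedge w,\qquad\Sigma'_i\wedge\Sigma'_j=\varphi(v\wedge w).$$
The map $\varphi$ is injective and preserves $\wedge$, so it is an order isomorphism onto its image. Therefore $\bigcup_vS_v$ has the same cherries in both trees, and it is an agreement set. Apply Proposition 2.2 and take the supremum over the countably many pairs $(V,\varphi)$. ∎

### 4.2. The upper bounds

*Proof of Theorem 1.1.* We have $\Lambda>0$ by Lemma 2.1(i). Since $\Delta_v^\alpha\le\Gamma(1-a)^\alpha\omega_v$, the Cauchy–Schwarz inequality gives
$$\Lambda\le C\Big(\sum_v\omega_v^{2\gamma}\Big)^{1/2}\Big(\sum_{v'}(\omega'_{v'})^{2\gamma}\Big)^{1/2}.$$
This is finite because $2\gamma>1$.

Fix $\eta>0$. Take $\varepsilon$ from Proposition 3.3 and $G$ from Lemma 2.3(ii). Let $n$ be large and let $S\subset[n]$ be an agreement set with at least two elements.

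Each internal vertex $u$ of $T_S=T'_S$ corresponds to a pair of branch points $(v_u,v'_u)$. The set $V$ of all $v_u$ and the map $\varphi(v_u)=v'_u$ are admissible in the definition of $\Lambda$. Choosing one leaf from each child of $u$ shows that $m_u+1\le\nu_n(v_u,v'_u)$. So $m_u>\varepsilon n^\gamma$ implies $(v_u,v'_u)\in G$. Hence
$$|S|=1+\sum_um_u\le1+\eta n^\gamma+\sum_{u\colon(v_u,v'_u)\in G}\nu_n(v_u,v'_u).$$

As $G$ is finite, Proposition 2.2 bounds the last sum by $(c_\alpha\Lambda+o(1))n^\gamma$, uniformly in $S$. Let $\eta\downarrow0$ and combine this with Lemma 4.1. ∎

*Proof of Theorem 1.2.* The lower bound follows from Lemma 4.1. For the upper bound, note that now $\kappa<2-\alpha\le1/2$, so the right-hand side of (3.5) is at most $k^{2-2\alpha-2\kappa}$. By Proposition 3.2, the expected number of agreement sets of size $k$ is at most
$$Cn\,(Cnk^{2-2\alpha-2\kappa})^{k-1}.$$
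Given $\eta>0$, take $k=\lceil n^{1/2+\eta}\rceil$ and $\kappa$ close to $2-\alpha$. The bound is then summable in $n$. Subsets of agreement sets are agreement sets, so $M_n<k$ for all large $n$, almost surely. ∎

## 5. Compatible sets, and the proof of Theorem 1.3

### 5.1. Construction of compatible sets

**Lemma 5.1.** *We have $\liminf n^{-a}L_n\ge\Xi$ a.s.*

*Proof.* Fix a consistent Borel set $K$ and finite sets $F,F'$ of branch points of the two trees. For $v\in F$, let $D_v$ be the union of the branches at $v$ of rank greater than $J$. Take $J$ so large that these branches contain no point of $F$. The sets $D_v$ are then disjoint. Put $D=\bigcup_{v\in F}D_v$, and define $D'_{v'}$ and $D'$ similarly.

For each $v\in F$ and each branch in $D_v$, choose one label $i\le n$ with $\Sigma_i$ in that branch and $\Sigma'_i\in K_v\setminus D'$, if there is one. Associate with it the point $(z_i,z'_i)=(v,\Sigma'_i)\in K$.

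Symmetrically, for each $v'\in F'$ and each branch in $D'_{v'}$, choose one label with $\Sigma'_i$ in that branch and $\Sigma_i\in K^{v'}\setminus D$, if there is one. Associate with it the point $(z_i,z'_i)=(\Sigma_i,v')\in K$. No label is chosen twice.

By Section 2.1, distinct chosen labels satisfy $\Sigma_i\wedge\Sigma_j=z_i\wedge z_j$ and $\Sigma'_i\wedge\Sigma'_j=z'_i\wedge z'_j$. Since $K$ is consistent, (2.1) shows that the chosen set is compatible. By (2.4), its size divided by $n^a$ tends to
$$\sum_{v\in F}\Delta_v\,\mu'(K_v\setminus D')^a+\sum_{v'\in F'}\Delta'_{v'}\,\mu(K^{v'}\setminus D)^a.$$
Let $J\to\infty$, so that $\mu(D)$ and $\mu'(D')$ tend to zero. Then let $F$ and $F'$ exhaust the branch points, and let $K$ run through a maximising sequence. ∎

### 5.2. The upper bound

Fix $\eta>0$. Take $\varepsilon$ from Proposition 3.3, and take $F,F'$ from Lemma 2.3(i) applied to each tree. Then fix $\delta>0$ and choose finite families of branches in the two trees as in Lemma 2.1(iii). We call these branches *cells*.

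For $v\in F$, let $D_v$ now denote the union of the branches at $v$ that contain no point of $F$ and meet no cell. It includes all but finitely many branches at $v$. Define $D'_{v'}$ in the same way.

Let $n$ be large and let $S\subset[n]$ be compatible, with at least two elements. Let $S_v$ be the set of labels that are children of $v$ in $T_S$, and define $S'_{v'}$ similarly. The labels of $S_v$ lie in distinct branches at $v$.

Suppose that the parent of a leaf in $b$ is not small. Then the leaf is a child of a vertex with more than $\varepsilon n^a+1$ children in $T_S$ or in $T'_S$. By Proposition 3.3 and Lemma 2.3(i), all but at most $2\eta n^a$ labels of $S$ therefore belong to
$$\bigcup_{v\in F}S_v\ \cup\bigcup_{v'\in F'}S'_{v'}. \tag{5.1}$$

Remove from $S_v$ the labels with $\Sigma_i\notin D_v$. Their number is bounded, uniformly in $n$ and $S$. We say that $v$ *uses* a cell $B'$ of $\mathcal T'$ if some remaining label of $S_v$ has $\Sigma'_i\in B'$. A cell is *shared* if it is used by at least two points of $F$. We make the same removals and definitions with the trees exchanged.

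**Lemma 5.2.** *There are at most $|F|^2$ shared cells in $\mathcal T'$, and at most $|F'|^2$ in $\mathcal T$.*

*Proof.* Suppose that distinct points $v,w\in F$ both use two distinct cells $B'_1,B'_2$. We may assume that $w\not\le v$. Choose remaining labels $j_1,j_2\in S_w$ in these two cells, and a remaining label $i\in S_v$ in $B'_1$. By (2.2),
$$\Sigma_{j_1}\wedge\Sigma_{j_2}=w>w\wedge v=\Sigma_{j_1}\wedge\Sigma_i.$$
So the cherry of this triple in $\mathcal T$ is $\{j_1,j_2\}$. In $\mathcal T'$ it is $\{i,j_1\}$, which contradicts (2.1). Hence each pair of points of $F$ shares at most one cell. The other assertion is symmetric. ∎

Let $K$ be the union of the *rectangles* $\{v\}\times B'$, where $v$ uses the unshared cell $B'$, and $B\times\{v'\}$, where $v'$ uses the unshared cell $B$.

**Lemma 5.3.** *The set $K$ is consistent.*

*Proof.* Each rectangle has a representative label in $S$ that witnesses the use of its cell. Consider three points $(z_i,z'_i)$ of $K$.

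Suppose first that they lie in three distinct rectangles. With a rectangle $B\times\{v'\}$ associate the branch $B$ of $\mathcal T$. With a rectangle $\{v\}\times B'$ associate the branch at $v$ that contains its representative; this branch lies in $D_v$. The three associated branches are pairwise disjoint. By (2.2), the points $z_i$ have the same pairwise common ancestors as the leaves of the representatives. The same holds in $\mathcal T'$. A conflict among the three points would therefore be a conflict in $S$.

Suppose next that the first two points lie in one rectangle, say $\{v\}\times B'$. Since $z_1=z_2$, the only possible cherry in $\mathcal T$ is $\{1,2\}$. If the third point lies in the same rectangle, there is no cherry in $\mathcal T$. Otherwise $z'_3\notin B'$, because $B'$ is unshared and contains no point of $F'$. The cherry in $\mathcal T'$ is then $\{1,2\}$. In neither case is there a conflict. ∎

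*Proof of Theorem 1.3.* Let $R'$ be the union of the shared cells of $\mathcal T'$ and the complement of all its cells. By Lemma 5.2, $\mu'(R')\le(1+|F|^2)\delta$. The number of remaining labels in $S_v$ is at most
$$N_n(v,K_v)+N_n(v,R'),$$
and symmetrically for $S'_{v'}$.

As $n$ and $S$ vary, the sets $K_v$ and $R'$ range over a fixed finite family. Thus (2.4) applies uniformly. Together with (5.1) and Lemma 5.3, this gives
$$\limsup_{n\to\infty}n^{-a}L_n\le2\eta+\Xi+\delta^a\Big((1+|F|^2)^a\sum_{v\in F}\Delta_v+(1+|F'|^2)^a\sum_{v'\in F'}\Delta'_{v'}\Big).$$
The sets $F$ and $F'$ do not depend on $\delta$. Let $\delta\downarrow0$ and then $\eta\downarrow0$. With Lemma 5.1, this proves the convergence.

The set $\{v\}\times\mathcal T'$ is consistent, so $\Xi\ge\Delta_v>0$. Finally, (5.1) and (2.4) give
$$\Xi\le2\eta+\sum_{v\in F}\Delta_v+\sum_{v'\in F'}\Delta'_{v'}<\infty.\qquad∎$$

## Appendix A. Postponed proofs

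### A.1. Proof of Lemma 2.1

In this subsection, expectations are over the random tree. We use the spinal decomposition of Haas, Pitman and Winkel [10, Corollary 10], recalled in [20, Section 3.3]. Sample a leaf from $\mu$, and consider the *spine* from the root to this leaf. Then the following hold.

- The total masses $P_v$ attached to the spine at its branch points $v$ sum to one.
- The ranked relative masses of the branches attached at each $v$ are independent Poisson–Dirichlet ${\rm PD}(a,a-1)$ sequences, independent of $(P_v)$.
- Given all these masses, the attached branches are independent rescaled stable trees.

Iterate this decomposition inside each attached branch. The branches of generation $g$ are disjoint and have total mass one. For $q>1$, the sum of the $q$th powers of their masses has expectation $r_q^g$ for some $r_q<1$. So their largest mass tends to zero almost surely.

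A branch that contains a branch point $v$ has mass at least $p_1(v)>0$. It follows that every branch point lies on a spine of some generation. It also follows that (iii) holds: keep finitely many branches of a late generation.

Let $(Q_i)\sim{\rm PD}(a,a-1)$. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process, and put $Y=\sum_i\Gamma_i^{-\alpha}$. By Pitman and Yor [18], the law of $(Q_i)$ is that of $(\Gamma_i^{-\alpha}/Y)$ after a change of measure with density proportional to $Y^{1-a}$. In particular, $iQ_i^a$ has a positive finite limit. This proves (i), since the one extra branch along the spine does not affect (1.1).

We claim that $Z=\sup_ii^\alpha Q_i$ has a finite $q$th moment. The terms with $i\le i_0$ are bounded. Since $Y\ge\Gamma_1^{-\alpha}$, the remaining terms contribute at most a constant times
$$\mathbb E\Big[\Gamma_1^{\alpha(q+a-1)}\sup_{i>i_0}(i/\Gamma_i)^{\alpha q}\Big].$$
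The sequence $(i/\Gamma_i)_{i>i_0}$ is a reverse submartingale, and its first term has a finite moment of order $2\alpha q$ when $i_0$ is large. The inequalities of Doob and Cauchy–Schwarz prove the claim.

At a branch point $v$ on a spine, let $P_v$ be the total attached mass and $(Q_i)$ the relative masses. Then $p_{i+1}(v)\le P_vQ_i$. So $\omega_v\le P_vZ_v$, where $Z_v$ is a copy of $Z$ independent of $P_v$. Summing over generations,
$$\mathbb E\sum_v\omega_v^q\le\mathbb E[Z^q]\sum_{g\ge0}r_q^g<\infty.$$
Applying this to rational $q>1$ proves (ii). ∎

### A.2. Proof of Proposition 2.2

We use the following theorem of Bordenave, Lelarge and Salez [3, Theorems 1 and 2]. Suppose that finite graphs $H_n$ converge locally to the unimodular Galton–Watson tree whose degree generating function $f$ satisfies $0<f'(1)<\infty$. Then their matching numbers satisfy
$$\frac{2\nu(H_n)}{|V(H_n)|}\to1-\max_{t\in[0,1]}\Big\{tf'(1-t)+f(1-t)+f\Big(1-\frac{f'(1-t)}{f'(1)}\Big)-1\Big\}. \tag{A.1}$$

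We first prove convergence in probability. By monotonicity in $n$, we may replace $n$ by an independent Poisson number of labels with mean $n$. Put
$$m=n^\gamma(\Delta_v\Delta'_{v'})^{\alpha\gamma},\qquad X_i=p_i(v)(m/\Delta_v)^\alpha,\qquad X'_j=p'_j(v')(m/\Delta'_{v'})^\alpha.$$
The numbers of edges between branches $i$ and $j$ are then independent Poisson variables with means $X_iX'_j/m$. By (1.1), both $m^{-1}\sum_i\delta_{X_i}$ and $m^{-1}\sum_j\delta_{X'_j}$ converge vaguely on $(0,\infty)$ to
$$\lambda(dx)=\frac a{\Gamma(1-a)}x^{-1-a}\,dx.$$
Also by (1.1), for fixed $x>0$ and large $n$,
$$\#\{i\colon X_i>x\}\le Cmx^{-a},\qquad\sum_{i\colon X_i\le x}X_i\le Cmx^{1-a},$$
and likewise for the $X'_j$.

Retain only the vertices whose parameter $X_i$ or $X'_j$ lies in $[\varepsilon^2,1/\varepsilon]$. There are at most $Cm\varepsilon^a$ vertices above this range. The expected number of edges with one end below the range and neither end above it is at most $Cm\varepsilon^{1-a}$. So the expected decrease in the matching number is at most $Cm(\varepsilon^a+\varepsilon^{1-a})$.

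Let $\lambda_\varepsilon$ be the restriction of $\lambda$ to $[\varepsilon^2,1/\varepsilon]$, with total mass $|\lambda_\varepsilon|$. Put
$$A_\varepsilon(s)=\int(1-e^{-sx})\,\lambda_\varepsilon(dx),\qquad w_\varepsilon=A'_\varepsilon(0).$$
After multiple edges are identified, the retained graph is an inhomogeneous random graph with a bounded continuous kernel. It converges locally in probability to the associated multi-type Poisson branching process [13, Chapter 3]. The kernel has product form and both sides have the same limiting measure. So this limit is the unimodular Galton–Watson tree with
$$f(1-t)=1-A_\varepsilon(tw_\varepsilon)/|\lambda_\varepsilon|.$$

The number of retained vertices is asymptotic to $2m|\lambda_\varepsilon|$. Apply (A.1) along almost surely convergent subsequences, and substitute $s=tw_\varepsilon$. The retained matching number divided by $m$ then converges in probability to
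$$\min_{0\le s\le w_\varepsilon}\Phi_\varepsilon(s),\qquad\text{where}\quad\Phi_\varepsilon(s)=A_\varepsilon(s)-sA'_\varepsilon(s)+A_\varepsilon(A'_\varepsilon(s)).$$

The function $\Phi_\varepsilon$ extends continuously to $[0,\infty]$. Each of $A_\varepsilon$, $A'_\varepsilon$ and $A_\varepsilon-sA'_\varepsilon$ is the integral of a non-negative function against $\lambda_\varepsilon$. As $\varepsilon\downarrow0$, the functions $\Phi_\varepsilon$ therefore increase to
$$\Phi(s)=(1-a)s^a+a^as^{a(a-1)},$$
which is infinite at $0$ and at $\infty$. By compactness of $[0,\infty]$, and because $w_\varepsilon\to\infty$, the minima converge to
$$\min_s\Phi(s)=(2-a)a^{a/(2-a)}=(2-a)a^\gamma.$$
This proves convergence in probability.

Now return to exactly $n$ labels. Deleting one label reduces $\nu_n=\nu_n(v,v')$ by at most one, and at most $\nu_n$ labels have this effect. The Efron–Stein inequality gives $\operatorname{Var}(\nu_n)\le\mathbb E\nu_n$. Together with convergence in probability, this shows that $n^{-\gamma}\mathbb E\nu_n$ has the same limit.

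Chebyshev's inequality and the Borel–Cantelli lemma now give almost sure convergence along $n_j=\lfloor j^{2/\gamma}\rfloor$. Since $\nu_n$ is increasing and $n_{j+1}/n_j\to1$, the whole sequence converges. ∎
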